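\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{\bf Unique recovery of an unbounded rough surface from finitely many plane waves at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an infinite, non-periodic rough surface in a lossless two-dimensional medium, illuminated by plane waves of one wave number $k$. We first bound the dimension of the space of tempered Helmholtz solutions in the channel between two such surfaces in terms of its width $\delta$, independently of its length. We then prove that a continuous sound-soft surface is determined by the near fields, on a line segment, of finitely many plane waves with arbitrary distinct directions. Their number depends only on $k\delta$. For Lipschitz surfaces the number is polynomial in $k\delta$, and a Dirichlet, Neumann or impedance condition is recovered as well. For $C^{1,\alpha}$ sound-soft surfaces two plane waves suffice without any bound on $\delta$, provided the second direction avoids a countable set.
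\end{abstract}

\section{Introduction}

We study in this paper the recovery of an unbounded rough surface in two dimensions from the scattering of time-harmonic plane waves at one frequency. Problems of this kind arise in the remote sensing of ground and sea surfaces and in the optical inspection of manufactured ones. In these applications the source is far away, the ambient medium hardly absorbs, and the surface is neither periodic nor flat outside a bounded region.

Let $f:\R\to\R$ be bounded and continuous. The surface and the region above it are
\[
\G:=\{x\in\R^2: x_2=f(x_1)\},\qquad D:=\{x\in\R^2: x_2>f(x_1)\}.
\]
We fix a wave number $k>0$, a height $h>\sup f$ and a measurement segment $\Sigma:=\{x:|x_1|\le a,\ x_2=h\}$ with $a>0$. The incident field is
\[
u^{\rm inc}(x,\theta):=e^{\ii k(x_1\sin\theta-x_2\cos\theta)},\qquad \theta\in(-\pi/2,\pi/2).
\]
The total field $u=u^{\rm inc}+u^s$ satisfies
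\begin{equation}\label{a1}
\left\{\begin{array}{ll}
\Delta u+k^2u=0 &\text{in } D,\\[1mm]
\B u=0&\text{on }\G,\\[1mm]
\displaystyle u^s(x)=2\int_{z_2=h}\frac{\pa\Phi(x,z)}{\pa z_2}\,u^s(z)\,dz_1\quad&\text{for } x_2>h,
\end{array}\right.
\end{equation}
where $\Phi(x,z)=\frac{\ii}{4}H^{(1)}_0(k|x-z|)$. The last line is the upward propagating radiation condition \cite{CZ98}. For a sound-soft surface, $\B u:=u$. If $f$ is Lipschitz, we also allow $\B u:=\pa_\nu u+\lambda u$, where the unit normal $\nu$ points into $D$ and $\lambda$ is a bounded continuous complex function. This covers sound-hard and impedance surfaces.

The direct problem is well understood for sound-soft surfaces. It was solved in \cite{CRZ99} for Lyapunov surfaces by integral equations, and in \cite{CE10} without smoothness assumptions by a variational method in weighted spaces. For absorbing impedance surfaces we refer to \cite{ZC03}. Our results hold for any solutions of \eqref{a1} in the class of Section 2.1, so that the proofs do not depend on this theory.

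The inverse problem is to find $\G$ and $\B$ from $u(\cdot,\theta)$ on $\Sigma$. Chandler-Wilde and Ross \cite{CR95} proved uniqueness for an infinite sound-soft surface under plane wave incidence when the medium is lossy, that is, ${\rm Im}\,k>0$. For real $k$, general rough surfaces have been treated with infinitely many point sources; see \cite{H12} and, for penetrable surfaces, \cite{WY24}. With plane waves, uniqueness is known for locally perturbed lines \cite{ZZ13} and for periodic surfaces. In the periodic case, Kirsch \cite{K94} used all quasi-periodic incident waves, and Hettlich and Kirsch \cite{HK97} used finitely many wave numbers and a bound on the height. Closest to our work, Xu, Hu, Zhang and Zhang \cite{XHZZ23} determined a periodic sound-soft curve from infinitely many plane waves at a fixed frequency. As far as we know, it has remained open whether plane waves at a fixed real wave number determine a general rough surface, even if all directions are used.

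The obstruction can be seen from Schiffer's argument \cite[Section 5.1]{CK13}. If two sound-soft surfaces give the same data, then the total fields solve a homogeneous Dirichlet problem in the channel between them. A bounded channel has only finitely many independent solutions, and counting eigenvalues as in \cite{CS83} gives a bound that grows with its length. For rough surfaces the channel may be arbitrarily long or infinite, and $k^2$ may lie in its essential spectrum. In \cite{XHZZ23} the infinite channel is handled by Floquet--Bloch theory, which is not available without periodicity.

In the first part of the paper we bound the number of solutions in a channel in terms of its width. The channel is mapped conformally onto a straight strip, where the equation is inverted with an exponential weight lying in a gap of the transversal spectrum. Both devices are known for periodic waveguides \cite{SW02,SS03}, where they serve Thomas's method \cite{T73}, and a related gap argument excludes superexponential decay in \cite{E17}. What we add are estimates of the conformal factor that depend only on the width, or on the width and the Lipschitz constant, together with weighted inequalities that can absorb this unbounded factor.

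In the second part we obtain three uniqueness theorems. Let $\delta$ be a bound for the vertical distance between the candidate surfaces. Theorem \ref{thm1} shows that any $N\ge3e^{80k\delta}$ distinct directions determine a continuous sound-soft surface. In particular, every infinite set of directions does so without any a priori bound, which answers the question above. Theorem \ref{thm2} recovers a Lipschitz surface and its boundary condition from polynomially many directions. Theorem \ref{thm3} shows that two plane waves determine a $C^{1,\alpha}$ sound-soft surface for all but countably many second directions. When specialized to gratings, these results require neither a common period nor a bound on the periods. The number of directions in the first two theorems must grow at least linearly in $k\delta$; we do not determine its exact order. The method is restricted to two dimensions.

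Section 2 collects the basic properties of total fields and the estimates of the conformal map. The dimension bounds are proved in Section 3, and they are applied to the inverse problem in Section 4.

\section{Preliminaries}

\subsection{The class of total fields}

A function $u$ is called \emph{tempered} in an open set $G\subset\R^2$ if there are constants $C,p$ such that
\[
\sup_{G\cap\{|x_1|<R\}}|u|+\int_{G\cap\{|x_1|<R\}}|\nabla u|^2dx\le CR^p\qquad\text{for all }R\ge1.
\]
A \emph{total field} is a solution $u\in C^2(D)\cap C(\ov D)$ of \eqref{a1} which is tempered in $D\cap\{x_2<h\}$ and for which the integral in \eqref{a1} converges absolutely. The condition $\pa_\nu u+\lambda u=0$ means that
\begin{equation}\label{b1}
\int_D(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx=\int_\G\lambda u\varphi\,dl\qquad\text{for all }\varphi\in C_0^\infty(\R^2).
\end{equation}
The solutions constructed in \cite{CRZ99,CE10,ZC03} belong to this class. For those of \cite{CE10}, this follows from the local boundedness of weak solutions and the fact that every point of $\G$ is regular for the Dirichlet problem.

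\begin{lemma}\label{lem1}
Total fields $u_1,\dots,u_N$ for one surface and distinct directions $\theta_1,\dots,\theta_N$ are linearly independent on every nonempty open subset of $D$.
\end{lemma}

\begin{proof}
Put $\alpha_n=k\sin\theta_n$ and $\beta_n=k\cos\theta_n>0$. If $\sum c_nu_n$ vanishes on an open set, it vanishes in $D$ by analyticity. Then $\sum c_nu^{\rm inc}(\cdot,\theta_n)=-\sum c_nu_n^s$ satisfies the radiation condition. The plane wave expansion of $\Phi$ gives
\[
2\int_{z_2=h}\frac{\pa\Phi(x,z)}{\pa z_2}e^{\ii\alpha_nz_1}dz_1=e^{\ii\alpha_nx_1+\ii\beta_n(x_2-h)},\qquad x_2>h.
\]
Hence $\sum c_ne^{\ii\alpha_nx_1-\ii\beta_nh}\sin(\beta_n(x_2-h))=0$ for $x_2>h$. The $\alpha_n$ are distinct and $\beta_n>0$, so all $c_n$ vanish.
\end{proof}

Let $f_1,f_2$ be two profiles with $\sup f_j<h$, and let $\G_j,D_j,\B_j$ be the associated objects. We say that they \emph{have the same data at $\theta$} if they admit total fields $u_1,u_2$ for the direction $\theta$ with $u_1=u_2$ on $\Sigma$.

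\begin{lemma}\label{lem2}
In this situation $u_1=u_2$ on the closure of $D_1\cap D_2$.
\end{lemma}

\begin{proof}
By analyticity, $u_1^s=u_2^s$ on the whole line $x_2=h$. The radiation condition gives equality above this line. The set $D_1\cap D_2=\{x_2>\max(f_1,f_2)\}$ is connected, so the claim follows by analyticity and continuity.
\end{proof}

\subsection{The conformal map of a channel}

Let $f_1,f_2$ be bounded and continuous, and let $J$ be a component of the open set $\{f_1<f_2\}$. It may be bounded or unbounded. If $f_2-f_1\le\delta$ on $J$, we call
\[
\Om:=\{x: x_1\in J,\ f_1(x_1)<x_2<f_2(x_1)\}
\]
a \emph{channel of width at most $\delta$}. Its \emph{walls} $\G^-$ and $\G^+$ are the graphs of $f_1$ and $f_2$ over $J$.

We identify $\R^2$ with $\mathbb C$ and write
\[
S:=\{\zeta=s+\ii y: s\in\R,\ 0<y<\pi\},\qquad \rho=\rho(y):=\min(y,\pi-y).
\]
For $H>\max_j\sup|f_j|$, the map $x\mapsto\tanh(\pi x/(4H))$ takes $\Om$ to a Jordan domain. By the theorems of Riemann and Carath\'eodory \cite[Theorem 2.6]{P92}, there is thus a conformal map $\psi:S\to\Om$ under which $s\to-\infty$ and $s\to+\infty$ correspond to the left and right ends of $\Om$. It extends to a homeomorphism of $\ov S=\R\times[0,\pi]$ onto $\Om\cup\G^-\cup\G^+$, taking $\{y=0\}$ to $\G^-$ and $\{y=\pi\}$ to $\G^+$.

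\begin{lemma}\label{lem3}
Let $\Om$ be a channel of width at most $\delta$.
\begin{itemize}
\item[\rm(a)] There is a constant $C$, depending on $\psi$, with $|{\rm Re}\,\psi(\zeta)|\le C(1+|s|)$ in $S$.
\item[\rm(b)] We have $\displaystyle|\psi'(\zeta)|\le\frac{9\delta}{\rho\log(14/\rho)}$ in $S$.
\item[\rm(c)] If $f_1,f_2$ have Lipschitz constant at most $L$ and
\begin{equation}\label{b2}
0<\gamma<1-\tfrac2\pi\arctan L,
\end{equation}
then $|\psi'(\zeta)|\le C\delta\rho^{\gamma-1}$ in $S$, where $C$ depends only on $L$ and $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Ahlfors' distortion theorem \cite[Chapter IV, \S4]{N70} states the following. If $x,x'\in\Om$ and $\ell:=\int_{x_1}^{x_1'}dt/(f_2(t)-f_1(t))>2$, then
\[
{\rm Re}\,\psi^{-1}(x')-{\rm Re}\,\psi^{-1}(x)\ge\pi(\ell-4).
\]
Here $\ell\ge(x_1'-x_1)/\delta$. Fixing either one of the two points gives (a).

(b) Let $z=\psi(\zeta)$ and $d={\rm dist}(z,\pa\Om)$. Koebe's one-quarter theorem, applied in the disc of radius $\rho$ about $\zeta$, gives
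\begin{equation}\label{b3}
|\psi'(\zeta)|\le4d/\rho.
\end{equation}
The function $Y:={\rm Im}\,\psi^{-1}$ is harmonic in $\Om$ and continuous up to the walls. It satisfies $0\le Y\le\pi$, with $Y=0$ on $\G^-$ and $Y=\pi$ on $\G^+$.

Put $w=d/\sqrt2$. For $|x_1-z_1|\le w$ we have $x_1\in J$ and $f_1(x_1)\le z_2-w<f_2(x_1)\le z_2-w+\delta$. On
\[
G:=\{x:|x_1-z_1|<w,\ z_2-w<x_2<f_2(x_1)\}\subset\Om
\]
we compare $Y$ with the harmonic function
\[
\pi\cos(\omega(x_1-z_1))\,\frac{\sinh(\omega(x_2-z_2+w))}{\sinh(\omega\delta)},\qquad\omega:=\frac{\pi}{2w}.
\]
This function vanishes on the sides and the bottom of $G$ and is at most $\pi$ on the top. By the maximum principle,
\[
y=Y(z)\ge\frac{\pi\sinh(\pi/2)}{\sinh(\omega\delta)}\ge14e^{-\omega\delta}.
\]
Exchanging the walls gives the same bound for $\pi-y$. Therefore $d\le\pi\delta/(\sqrt2\log(14/\rho))$, and (b) follows from \eqref{b3} because $4\pi/\sqrt2<9$.

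(c) Let $L':=\cot(\gamma\pi/2)>L$ and $p:=(z_1,f_1(z_1))$. Let $G$ now be the intersection of $\Om$ with the cone $\{x_2-p_2>L'|x_1-p_1|\}$. For $x\in G$,
\[
L'|x_1-p_1|<x_2-p_2\le\delta+L|x_1-p_1|,
\]
so that $|x-p|\le R:=C\delta$. The closed cone meets the graph of $f_1$ only at $p$. Hence $\ov G$ avoids the ends of $\Om$, and $\pa G$ lies in the union of $\G^+$ and the boundary of the cone. Let $\phi$ be the angle between $x-p$ and the upward vertical. Comparison with the harmonic function $\pi(|x-p|/R)^{1/\gamma}\cos(\phi/\gamma)$ gives
\[
y=Y(z)\ge\pi(|z-p|/R)^{1/\gamma}\ge\pi(d/R)^{1/\gamma}.
\]
The same bound holds for $\pi-y$. Thus $d\le R\rho^\gamma$, and (c) follows from \eqref{b3}.
\end{proof}

\section{The homogeneous problem in a channel}

In this section we count the tempered solutions $u\in C^2(\Om)\cap C(\ov\Om)$ of $\Delta u+k^2u=0$ in a channel under homogeneous conditions on the walls. We first treat Dirichlet walls with no regularity, and then Lipschitz walls with general boundary conditions.

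In both cases we work with $v:=u\circ\psi$, which is continuous on $\ov S$ and solves
\begin{equation}\label{c1}
-\Delta v=k^2|\psi'|^2v\qquad\text{in }S.
\end{equation}
By Lemma \ref{lem3}(a) and the conformal invariance of the Dirichlet integral, there are constants $C,p$ such that
\begin{equation}\label{c2}
\sup_{S\cap\{|s|<R\}}|v|+\int_{S\cap\{|s|<R\}}|\nabla v|^2\,ds\,dy\le CR^p,\qquad R\ge1.
\end{equation}

\subsection{The special case of Dirichlet walls}

Put
\[
q(y):=\frac{A}{\rho\log(14/\rho)},\qquad A:=9k\delta.
\]
Lemma \ref{lem3}(b) says that $k^2|\psi'|^2\le q^2$. Since $\log(14/\rho)>2$, we have $q\le A/(2\rho)$. By Hardy's inequality, multiplication by $q$ is therefore bounded from $H_0^1(S)$ to $L^2(S)$. In this subsection $\|\cdot\|$ denotes the norm of $L^2(S)$.

\begin{lemma}\label{lem4}
Let $\tau\in\N+\frac12$ satisfy $\tau\ge e^{80k\delta}$, and let $t=\pm\tau$. If $e^{-ts}F/q\in L^2(S)$, then $-\Delta w=F$ has a unique solution with $e^{-ts}w\in H_0^1(S)$, and
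\begin{equation}\label{c3}
\|qe^{-ts}w\|\le\tfrac23\|e^{-ts}F/q\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $W=e^{-ts}w$ and $G=e^{-ts}F\in H^{-1}(S)$. The equation becomes
\[
-(\pa_s+t)^2W-\pa_y^2W=G.
\]
The operator on the left multiplies $e^{\ii\xi s}\sin my$, $m\ge1$, by $m^2-z^2$, where $z:=t+\ii\xi$. Since $|m-\tau|\ge\frac12$, the modulus of this multiplier is comparable to $m^2+\xi^2$, with constants depending on $\tau$. The operator is thus an isomorphism from $H_0^1(S)$ onto $H^{-1}(S)$.

Taking the Fourier transform in $s$, we obtain for almost every $\xi$
\[
\widehat W(\xi,y)=\int_0^\pi g(y,y')\widehat G(\xi,y')\,dy',\qquad g(y,y'):=\frac{\sin(zy_<)\sin(z(\pi-y_>))}{z\sin(z\pi)},
\]
where $y_<=\min(y,y')$ and $y_>=\max(y,y')$. As $\tau$ is a half-integer, $|\sin(z\pi)|=\cosh(\xi\pi)$. Moreover, $|\sin(zy)|\le\min(1,|z|y)\cosh(\xi y)$ for $y\ge0$, and $\cosh(\xi y_<)\cosh(\xi(\pi-y_>))\le\cosh(\xi\pi)$. It follows that
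\begin{equation}\label{c4}
|g(y,y')|\le\min\{1/\tau,\rho(y),\rho(y')\}=\int_0^{1/\tau}\mathbf 1_{\{\rho(y)>r\}}\mathbf 1_{\{\rho(y')>r\}}\,dr.
\end{equation}
Hence the integral operator with kernel $q(y)g(y,y')q(y')$ has norm at most $\|T\|_{\rm op}^2$ on $L^2(0,\pi)$, where
\[
T:L^2(0,\pi)\to L^2(0,1/\tau),\qquad(T\varphi)(r):=\int_{\{\rho(y)>r\}}q(y)\varphi(y)\,dy.
\]

To estimate $T$, let $\varphi\ge0$ and put $\varphi^*(y)=\varphi(y)+\varphi(\pi-y)$ on $(0,\pi/2)$. Then $\|\varphi^*\|_{L^2}\le\sqrt2\|\varphi\|_{L^2}$. We use $q\le2A/(\rho\log\tau)$ for $\rho\le\tau^{-1/2}$ and $q\le A/(2\rho)$ otherwise. This gives
\[
(T\varphi)(r)\le\frac{2A}{\log\tau}\int_r^{\pi/2}\frac{\varphi^*(y)}{y}\,dy+\frac A2\,\tau^{1/4}\|\varphi^*\|_{L^2}.
\]
By Hardy's inequality, the integral, as a function of $r$, has $L^2$ norm at most $2\|\varphi^*\|_{L^2}$. Since $\log\tau\le2\tau^{1/4}$, we obtain
\[
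\|T\|_{\rm op}\le\sqrt2\Big(\frac{4A}{\log\tau}+\frac{A}{2\tau^{1/4}}\Big)\le\frac{5\sqrt2A}{\log\tau},\qquad\|T\|_{\rm op}^2\le\frac{50\cdot81}{80^2}<\frac23.
\]
The weight $q$ does not depend on $s$, so Plancherel's theorem yields \eqref{c3}.
\end{proof}

\begin{theorem}\label{thmD}
Let $\Om$ be a channel of width at most $\delta$. The space of tempered solutions of $\Delta u+k^2u=0$ in $\Om$ with $u=0$ on $\G^-\cup\G^+$ has dimension less than $3e^{80k\delta}$.
\end{theorem}

\begin{proof}
Let $\tau$ be the smallest number allowed in Lemma \ref{lem4}. For a solution $u$, \eqref{c2} and the boundary condition show that $e^{-\tau|s|}v\in H_0^1(S)$. In particular, $\|qe^{-\tau|s|}v\|<\infty$. Put
\[
F_\pm:=\mathbf 1_{\{\pm s>0\}}k^2|\psi'|^2v,\qquad\text{so that}\quad|F_\pm|\le\mathbf 1_{\{\pm s>0\}}q^2|v|.
\]
Let $w_\pm$ be the solution from Lemma \ref{lem4} with $t=\pm\tau$ and $F=F_\pm$. By \eqref{c1}, the function $Pv:=v-w_+-w_-$ is harmonic, and $e^{-\tau|s|}Pv\in H_0^1(S)$. Its $m$-th sine coefficient in $y$ is a combination of $e^{ms}$ and $e^{-ms}$, and must therefore vanish for $m>\tau$. Thus the linear map $P$ takes its values in
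\[
{\rm span}\{e^{\pm ms}\sin my:1\le m<\tau\},
\]
a space of dimension $2\tau-1<2e^{80k\delta}+1<3e^{80k\delta}$.

It remains to show that $P$ is injective. If $Pv=0$, then \eqref{c3} gives
\begin{align*}
\|qe^{-\tau|s|}v\|&\le\|qe^{-\tau s}w_+\|+\|qe^{\tau s}w_-\|\\
&\le\tfrac23\big(\|\mathbf 1_{\{s>0\}}qe^{-\tau|s|}v\|+\|\mathbf 1_{\{s<0\}}qe^{-\tau|s|}v\|\big)\le\tfrac{2\sqrt2}{3}\|qe^{-\tau|s|}v\|.
\end{align*}
Since $2\sqrt2<3$, we conclude that $v=0$.
\end{proof}

\begin{remark}\label{rem1}
If both walls have Lipschitz constant at most $L<1$, the bound improves to $C(1+k^2\delta^2)$ with $C=C(L)$. Indeed, Lemma \ref{lem3}(c) then allows the choice $q=Ck\delta\rho^{\gamma-1}$ with $\gamma>\frac12$, and this $q$ is square integrable. The estimate $|g|\le1/\tau$ gives \eqref{c3} as soon as $\tau\ge\frac32\int_0^\pi q^2dy$. The rest of the proof is unchanged.
\end{remark}

\subsection{The general case with Lipschitz walls}

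Let $f_1,f_2$ have Lipschitz constant at most $L$, and fix $\gamma$ as in \eqref{b2}. In this subsection $C$ denotes constants depending only on $L$ and $\gamma$. Each wall $\G^\pm$ carries either the Dirichlet condition or the condition $\pa_\nu u+\lambda^\pm u=0$, where $\nu$ is the upward normal and $|\lambda^\pm|\le\Lambda$. On a Dirichlet wall we put $\lambda^\pm=0$.

A solution is now a tempered function $u\in C^2(\Om)\cap C(\ov\Om)$ which vanishes on the Dirichlet walls and satisfies
\begin{equation}\label{c5}
\int_\Om\nabla u\cdot\nabla\varphi\,dx=k^2\int_\Om u\varphi\,dx+\int_{\G^-}\lambda^-u\varphi\,dl-\int_{\G^+}\lambda^+u\varphi\,dl.
\end{equation}
The test functions are all $\varphi\in H^1(\Om)\cap C(\ov\Om)$ which vanish on the Dirichlet walls and for $x_1$ outside a compact subset of $J$.

The right-hand side of \eqref{c5} is the integral of $u\varphi$ against a complex measure on $\Om\cup\G^-\cup\G^+$. Let $\mu$ be the measure on $\ov S$ that corresponds to it under $\psi$, and define a measure on $\R$ by $\sigma(I):=|\mu|(I\times[0,\pi])$.

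\begin{lemma}\label{lem5}
Let $M:=k^2\delta^2+\Lambda\delta$. Then $\sigma(I)\le CMr^\gamma$ for every interval $I$ of length $r\le1$. Consequently,
\begin{equation}\label{c6}
\int_\R e^{-b|s-t|}\,d\sigma(t)\le CMb^{-\gamma}\qquad\text{for }s\in\R,\ b\ge\tfrac18.
\end{equation}
\end{lemma}

\begin{proof}
Consider the squares $I\times[0,r]$ and $I\times[\pi-r,\pi]$. Join two points of one square by moving vertically to the level $\rho=r$ and horizontally along that level. By Lemma \ref{lem3}(c), the image of each square has diameter at most $C\delta r^\gamma$. Its area is thus at most $C\delta^2r^{2\gamma}$, and the piece of the wall that it contains has length at most $C\delta r^\gamma$. The image of the remaining rectangle has area
\[
\int_I\int_r^{\pi-r}|\psi'|^2\,dy\,ds\le C\delta^2r\cdot r^{\gamma-1}\int_r^{\pi/2}y^{\gamma-1}dy\le C\delta^2r^\gamma.
\]
This proves the first claim. For \eqref{c6}, divide $\R$ into intervals of length $1/(8b)$ and sum a geometric series.
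\end{proof}

\begin{theorem}\label{thmR}
The space of solutions of \eqref{c5} has dimension at most $C(1+k^2\delta^2+\Lambda\delta)^{1/\gamma}$.
\end{theorem}

\begin{proof}
Consider $-d^2/dy^2$ on $(0,\pi)$, with the Dirichlet condition at an endpoint corresponding to a Dirichlet wall and the Neumann condition otherwise. Let $e_\kappa$ be its real orthonormal eigenfunctions, with eigenvalues $\kappa^2$. The index $\kappa$ runs through $\{1,2,\dots\}$, $\{0,1,\dots\}$ or $\{\frac12,\frac32,\dots\}$, and $|e_\kappa|\le1$. Let $\tau\in\N+\frac14$ with $\tau>1$, so that $|\kappa-\tau|\ge\frac14$. For a solution $u$, put
\[
v_\kappa(s):=\int_0^\pi v(s,y)e_\kappa(y)\,dy,\qquad\|v\|_\tau:=\sup_{\ov S}e^{-\tau|s|}|v|.
\]
The last quantity is finite by \eqref{c2}.

For $\chi\in C_0^\infty(\R)$, the function $(\chi e_\kappa)\circ\psi^{-1}$ is an admissible test function in \eqref{c5}. We change variables and integrate by parts in $y$. No boundary terms arise, since at each endpoint either $v$ or $e_\kappa'$ vanishes. We obtain
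\begin{equation}\label{c7}
-v_\kappa''+\kappa^2v_\kappa=F_\kappa,\qquad F_\kappa(I):=\int_{I\times[0,\pi]}ve_\kappa\,d\mu.
\end{equation}
The measure $F_\kappa$ satisfies $|F_\kappa|\le\|v\|_\tau e^{\tau|s|}\sigma$. It has no atoms by Lemma \ref{lem5}, so $v_\kappa\in C^1(\R)$. We will show that, for large $\tau$, the linear conditions
\begin{equation}\label{c8}
v_\kappa(0)=v_\kappa'(0)=0\qquad\text{for all }\kappa<\tau
\end{equation}
imply $v=0$. There are at most $2\tau+2$ of them.

For $\kappa<\tau$, \eqref{c7} and \eqref{c8} give
\[
v_\kappa(s)=-\int_0^s\frac{\sinh(\kappa(s-t))}{\kappa}\,dF_\kappa(t),
\]
where the kernel is $s-t$ if $\kappa=0$. For $r\ge0$ we have
\[
e^{-\tau r}\frac{\sinh(\kappa r)}{\kappa}\le\frac2\tau e^{-(\tau-\kappa)r/2}.
\]
To see this, use $\sinh(\kappa r)\le e^{\kappa r}/2$ if $\kappa\ge\tau/2$, and $\sinh(\kappa r)/\kappa\le re^{\kappa r}$ if $\kappa<\tau/2$.

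For $\kappa>\tau$ we have instead
\[
v_\kappa(s)=\frac1{2\kappa}\int_\R e^{-\kappa|s-t|}\,dF_\kappa(t).
\]
Indeed, the difference of the two sides solves the homogeneous equation and is $O(e^{\tau|s|})$, so it vanishes.

In both cases it follows from \eqref{c6} that
\[
e^{-\tau|s|}|v_\kappa(s)|\le\frac{2\|v\|_\tau}{\max(\kappa,\tau)}\int_\R e^{-|\kappa-\tau||s-t|/2}d\sigma(t)\le\frac{CM\|v\|_\tau}{\max(\kappa,\tau)\,|\kappa-\tau|^\gamma}.
\]
We sum over $\kappa\le2\tau$ and $\kappa>2\tau$ separately, using $0<\gamma<1$. The series $\sum v_\kappa(s)e_\kappa(y)$ then converges uniformly in $y$, necessarily to $v(s,y)$, and
\[
\|v\|_\tau\le C_0M\tau^{-\gamma}\|v\|_\tau,\qquad C_0=C_0(L,\gamma).
\]
We can choose $\tau\le(C_0M)^{1/\gamma}+2$ with $C_0M\tau^{-\gamma}<1$. Then \eqref{c8} implies $v=0$, and the dimension is at most $2\tau+2$.
\end{proof}

\section{Uniqueness of the inverse problem}

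We now apply the two dimension bounds to the channel between two candidate surfaces. All profiles in this section are bounded and continuous, and their suprema are less than $h$.

\subsection{The case of a sound-soft surface}

\begin{theorem}\label{thm1}
Let $\G_1,\G_2$ be sound-soft surfaces with $|f_1-f_2|\le\delta$. If they have the same data at $N\ge3e^{80k\delta}$ distinct directions, then $\G_1=\G_2$. In particular, two sound-soft surfaces with the same data at infinitely many directions coincide.
\end{theorem}

\begin{proof}
Suppose that $\G_1\ne\G_2$. After relabeling, $\{f_1<f_2\}$ is nonempty, and any of its components defines a channel $\Om\subset D_1$ of width at most $\delta$. Let $u_{j,n}$ be the total field of $\G_j$ for the $n$-th direction. Each $u_{1,n}$ is a tempered solution of the Helmholtz equation in $\Om$ and vanishes on $\G^-\subset\G_1$. The wall $\G^+\subset\G_2$ lies in the closure of $D_1\cap D_2$, so Lemma \ref{lem2} gives $u_{1,n}=u_{2,n}=0$ there. By Lemma \ref{lem1}, these $N$ solutions are linearly independent in $\Om$. This contradicts Theorem \ref{thmD}. The last assertion follows by taking $\delta=\sup|f_1-f_2|<\infty$.
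\end{proof}

\begin{remark}\label{rem2}
The number of directions must grow with $k\delta$. For the sound-soft line $x_2=c$, the total field is
\[
e^{\ii kx_1\sin\theta}\big(e^{-\ii kx_2\cos\theta}-e^{\ii k(x_2-2c)\cos\theta}\big).
\]
Two lines at distance $\delta$ therefore have the same data whenever $k\delta\cos\theta\in\pi\mathbb Z$, which happens for at least $2\lceil k\delta/\pi\rceil-2$ directions. On the other hand, Remark \ref{rem1} shows that $C(1+k^2\delta^2)$ directions suffice for surfaces with Lipschitz constant at most $L<1$.
\end{remark}

\subsection{The case of an unknown boundary condition}

Here each $\B_j$ is either the Dirichlet operator or $\pa_\nu+\lambda_j$ with $\lambda_j$ continuous and $|\lambda_j|\le\Lambda$. The type of the condition is not assumed to be known.

\begin{theorem}\label{thm2}
Let $f_1,f_2$ have Lipschitz constant at most $L$, let $|f_1-f_2|\le\delta$, and let $\gamma$ satisfy \eqref{b2}. There is a constant $C=C(L,\gamma)$ such that, if $(\G_1,\B_1)$ and $(\G_2,\B_2)$ have the same data at
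\[
N>C(1+k^2\delta^2+\Lambda\delta)^{1/\gamma}
\]
distinct directions, then $(\G_1,\B_1)=(\G_2,\B_2)$. In particular, infinitely many directions suffice without a priori values of $L$, $\Lambda$ and $\delta$.
\end{theorem}

\begin{proof}
We first prove that $\G_1=\G_2$. Otherwise, choose $\Om\subset D_1$ as in the previous proof and let $u=u_{1,n}$. We claim that $u$ solves \eqref{c5}, with $\B_1$ on $\G^-$ and $\B_2$ on $\G^+$.

The condition on $\G^-$ holds by assumption. If $\B_2$ is the Dirichlet operator, then $u=0$ on $\G^+$ by Lemma \ref{lem2}. If not, take a disc $B\subset D_1$ centered on $\G^+$ whose projection to the $x_1$-axis lies in $J$. For $\varphi\in C_0^\infty(B)$, Lemma \ref{lem2} and \eqref{b1} for $u_{2,n}$ give
\[
\int_{B\cap D_2}(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx=\int_{\G^+}\lambda_2u\varphi\,dl.
\]
The same integral over all of $B$ vanishes, because $u$ solves the Helmholtz equation in $B$. Hence the integral over $B\cap\Om$ equals $-\int_{\G^+}\lambda_2u\varphi\,dl$. Away from its ends $\Om$ is a Lipschitz domain, so a partition of unity and density now give \eqref{c5}. Lemma \ref{lem1} provides $N$ independent solutions of \eqref{c5}, which contradicts Theorem \ref{thmR}.

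Next we prove that $\B_1=\B_2$. Write $\G,D$ for the common surface and region. By Lemma \ref{lem2}, $u:=u_{1,1}=u_{2,1}$ in $D$. Suppose that $\B_1\ne\B_2$. Then $u$ satisfies \eqref{b1} for at least one of the two conditions. Moreover, either $u=0$ on $\G$ or $(\lambda_1-\lambda_2)u=0$ on $\G$ with $\lambda_1\not\equiv\lambda_2$. In both cases there is a disc $B$ centered on $\G$ with $u=0$ on $B\cap\G$. The extension of $u$ by zero belongs to $H^1(B)$ and, by \eqref{b1}, solves the Helmholtz equation in $B$. It is analytic and vanishes below $\G$, so $u=0$ in $B\cap D$. This contradicts Lemma \ref{lem1}.
\end{proof}

\subsection{The case of two incident waves}

In this subsection all surfaces are sound-soft. Let $\mathcal C$ be the class of bounded profiles $f$ with $\sup f<h$ which are locally of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$. No bound on the distance between two such profiles is prescribed. We show that one wave leaves only countably many candidates, and then separate these by Theorem \ref{thm1}. The first step is analogous to the finiteness theorem of \cite[Theorem 3]{Y26} for bounded analytic obstacles.

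We use the following theorem of Hartman and Wintner \cite{HW53}. Let $v$ be a real $C^2$ solution of $\Delta v+Vv=0$ near $0\in\R^2$, with $V$ continuous, $v(0)=0$ and $v\not\equiv0$ in every neighborhood of $0$. Then there is a homogeneous harmonic polynomial $Q\ne0$ of degree $m\ge1$ such that
\begin{equation}\label{d1}
v=Q+o(|\zeta|^m),\qquad\nabla v=\nabla Q+o(|\zeta|^{m-1})\qquad\text{as }\zeta\to0.
\end{equation}
In particular, the points at which both $v$ and $\nabla v$ vanish are isolated.

\begin{lemma}\label{lem6}
Let $f_1,f_2\in\mathcal C$ have the same data at some direction. If $f_1=f_2$ on a nondegenerate interval, then $f_1=f_2$ on $\R$.
\end{lemma}

\begin{proof}
Otherwise the maximal interval of coincidence containing the given one has a finite endpoint $c$. There $f_1(c)=f_2(c)$ and $f_1'(c)=f_2'(c)$. After relabeling, we find $t_n\to c$ with $f_2(t_n)>f_1(t_n)$. By Lemma \ref{lem2}, the points $x_n:=(t_n,f_2(t_n))\in D_1$ are zeros of the total field $u_1$. They converge to $p:=(c,f_1(c))$, and
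\begin{equation}\label{d2}
{\rm dist}(x_n,\G_1)\le f_2(t_n)-f_1(t_n)=o(|x_n-p|).
\end{equation}

By Lemma \ref{lem1}, the real or the imaginary part of $u_1$ is not identically zero; call it $U$. Choose a bounded $C^{1,\alpha}$ Jordan domain in $D_1$ that coincides with $D_1$ near $p$. Let $\phi$ map the upper half-plane conformally onto it, with $\phi(0)=p$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{P92}, $\phi'$ is H\"older continuous and nonzero up to the real axis near $0$. The odd extension $v$ of $U\circ\phi$ across this axis solves $\Delta v+Vv=0$ near $0$, where $V$ is the even extension of $k^2|\phi'|^2$. Since $V$ is H\"older continuous, $v\in C^2$ and \eqref{d1} applies.

As $v$ is odd in $y$, we have $Q=c_0\,{\rm Im}\,\zeta^m$ with $c_0\ne0$. Thus $\pa_yv=c_0m\,{\rm Re}\,\zeta^{m-1}+o(|\zeta|^{m-1})$. For some $\varepsilon>0$ this does not vanish when $|y|\le\varepsilon|s|$ and $0<|\zeta|<\varepsilon$. Since $v(s,0)=0$, it follows that $v$ has no zeros with $0<y\le\varepsilon|s|$ and $|\zeta|<\varepsilon$. But $\phi$ is bi-Lipschitz near $0$, so by \eqref{d2} the zeros $\phi^{-1}(x_n)$ lie in this set for large $n$. This is a contradiction.
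\end{proof}

\begin{theorem}\label{thm3}
Let $f\in\mathcal C$, and let $u$ be a total field of $f$ for an arbitrary direction $\theta_0$. There is an at most countable set $E\subset(-\pi/2,\pi/2)$ with the following property. If $\theta\notin E$, and $g\in\mathcal C$ has a total field for $\theta_0$ equal to $u$ on $\Sigma$ and has the same data as $f$ at $\theta$, then $g=f$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of $g\in\mathcal C$ having a total field $u_g$ for $\theta_0$ with $u_g=u$ on $\Sigma$. Denote the corresponding surfaces and regions by $\G_g$ and $D_g$. We first show that $\mathcal F$ is at most countable.

By Lemma \ref{lem2}, the fields $u_g$ fit together to a solution of the Helmholtz equation in the connected open set $D^*:=\bigcup_{g\in\mathcal F}D_g$. Let $U\not\equiv0$ be its real or imaginary part, and let $Z\subset D^*$ be the zero set of $U$. By continuity, $\G_g\cap D^*\subset Z$ for every $g\in\mathcal F$.

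At most one member of $\mathcal F$ is everywhere less than or equal to all members. For any other member $g$ there is $\widetilde g\in\mathcal F$ with $\widetilde g<g$ on an open interval, so that an open arc of $\G_g$ lies in $Z$. The critical zeros of $U$ are isolated, hence this arc contains a point where $\nabla U\ne0$. Near that point $Z$ is a simple arc, and therefore coincides with $\G_g$. We can thus choose an open disc $B_g\subset D^*$, with rational center and radius, such that
\[
Z\cap B_g=\G_g\cap B_g\ne\emptyset.
\]
If $B_{g_1}=B_{g_2}$, then $g_1=g_2$ on an interval, and $g_1=g_2$ on $\R$ by Lemma \ref{lem6}. So $g\mapsto B_g$ is injective, and $\mathcal F$ is at most countable.

For $g\in\mathcal F\setminus\{f\}$, let $E_g$ be the set of directions at which $f$ and $g$ have the same data. It is finite by Theorem \ref{thm1}. The union $E$ of these sets is at most countable and has the required property.
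\end{proof}

\begin{remark}
Theorem \ref{thm3} is sharp in two respects. Let $f\equiv0$ and $h>0$. By the formula in Remark \ref{rem2}, the lines $x_2=-j\pi/(k\cos\theta_0)$, $j\ge1$, all have the same data as $f$ at $\theta_0$. Thus one plane wave is not enough. Moreover, one of these lines also has the same data at $\theta$ whenever $\cos\theta/\cos\theta_0$ is rational. The exceptional set is therefore infinite, and even dense, in this example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CE10} S. N. Chandler-Wilde and J. Elschner, Variational approach in weighted Sobolev spaces to scattering by unbounded rough surfaces, SIAM J. Math. Anal. 42 (2010), 2554--2580.

\bibitem{CR95} S. N. Chandler-Wilde and C. R. Ross, Uniqueness results for direct and inverse scattering by infinite surfaces in a lossy medium, Inverse Problems 11 (1995), 1063--1067.

\bibitem{CRZ99} S. N. Chandler-Wilde, C. R. Ross and B. Zhang, Scattering by infinite one-dimensional rough surfaces, Proc. R. Soc. Lond. A 455 (1999), 3767--3787.

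\bibitem{CZ98} S. N. Chandler-Wilde and B. Zhang, A uniqueness result for scattering by infinite rough surfaces, SIAM J. Appl. Math. 58 (1998), 1774--1790.

\bibitem{CK13} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 3rd ed., Springer, New York, 2013.

\bibitem{CS83} D. Colton and B. D. Sleeman, Uniqueness theorems for the inverse problem of acoustic scattering, IMA J. Appl. Math. 31 (1983), 253--259.

\bibitem{E17} D. M. Elton, Decay rates at infinity for solutions to periodic Schr\"odinger equations, arXiv:1703.06194.

\bibitem{HW53} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, Amer. J. Math. 75 (1953), 449--476.

\bibitem{HK97} F. Hettlich and A. Kirsch, Schiffer's theorem in inverse scattering theory for periodic structures, Inverse Problems 13 (1997), 351--361.

\bibitem{H12} G. Hu, Inverse wave scattering by unbounded obstacles: uniqueness for the two-dimensional Helmholtz equation, Appl. Anal. 91 (2012), 703--717.

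\bibitem{K94} A. Kirsch, Uniqueness theorems in inverse scattering theory for periodic structures, Inverse Problems 10 (1994), 145--152.

\bibitem{N70} R. Nevanlinna, Analytic Functions, Springer, Berlin, 1970.

\bibitem{P92} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, Berlin, 1992.

\bibitem{SS03} E. Shargorodsky and A. V. Sobolev, Quasiconformal mappings and periodic spectral problems in dimension two, J. Anal. Math. 91 (2003), 67--103.

\bibitem{SW02} A. V. Sobolev and J. Walthoe, Absolute continuity in periodic waveguides, Proc. London Math. Soc. 85 (2002), 717--741.

\bibitem{T73} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{WY24} C. Wu and J. Yang, Direct and inverse acoustic scattering by global rough surfaces, arXiv:2406.06129.

\bibitem{XHZZ23} X. Xu, G. Hu, B. Zhang and H. Zhang, Uniqueness in inverse diffraction grating problems with infinitely many plane waves at a fixed frequency, SIAM J. Appl. Math. 83 (2023), 302--326.

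\bibitem{Y26} P. Yin, Nonuniqueness in planar inverse obstacle scattering for a single incident plane wave, arXiv:2612.35174.

\bibitem{ZC03} B. Zhang and S. N. Chandler-Wilde, Integral equation methods for scattering by infinite rough surfaces, Math. Methods Appl. Sci. 26 (2003), 463--488.

\bibitem{ZZ13} H. Zhang and B. Zhang, A novel integral equation for scattering by locally rough surfaces and application to the inverse problem, SIAM J. Appl. Math. 73 (2013), 1811--1829.

\end{thebibliography}

\end{document}
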